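\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{identity}[theorem]{Identity}
\newtheorem{property}[theorem]{Property}
\newtheorem{formula}[theorem]{Formula}

\newcommand{\BB}{\mathbf B}
\newcommand{\FF}{\mathbb F}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title[Prime factorization of $k$-Schur functions]
{Vertex operator identities and the prime factorization of $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor every $k$-Schur function at $t=1$ into irreducible polynomials, over
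an arbitrary field. The factors are $k$-Schur functions, indexed either by
$k$-rectangles or by partitions that contain no $k$-rectangle and whose core
does not split. We lift this factorization to an identity among vertex
operators, valid for all $t$, that contains the $k$-rectangle theorem of
Lapointe and Morse. We then find all pairs of $k$-Schur functions whose product
at $t=1$ is a $k$-Schur function, and show that only the operators indexed by
unions of $k$-rectangles act simply on the whole basis.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Lambda$ for the algebra of symmetric functions over $\mathbb Q(t)$, and
$\Lambda^{(k)}_t$ for the span of the Hall-Littlewood polynomials
$H_\lambda[X;t]$ with $\lambda_1\le k$. The $k$-Schur functions
$s^{(k)}_\lambda[X;t]$ are a basis of $\Lambda^{(k)}_t$ that emerged from the
study of Macdonald positivity \cite{LLM,LM1}. Their specializations
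$s^{(k)}_\lambda[X]$ at $t=1$ are a basis of $\mathbb Z[h_1,\dots,h_k]$, and
represent the Schubert classes in the homology of the affine Grassmannian of
$SL_{k+1}$ \cite{Lam}. A Schur function is an irreducible polynomial in the
$h_i$ (see \cite{Fa,RSW}), but a $k$-Schur function need not be. Lapointe and
Morse \cite{LM2} proved that the vertex operator indexed by a $k$-rectangle
$R_\ell=(\ell^{k+1-\ell})$ satisfies
\begin{equation}\label{LMthm}
B_{R_\ell}\,s^{(k)}_\lambda[X;t]=t^{|\lambda|_\ell}\,
s^{(k)}_{R_\ell\cup\lambda}[X;t]\,,\qquad
|\lambda|_\ell=\sum_i\max(\lambda_i-\ell,0)\,.
\end{equation}
They called irreducible the $k!$ functions that cannot be reached in this way.

Later work has carried \eqref{LMthm} in several directions. At $t=1$ it was
proved for the tableau definition of the $k$-Schur functions in \cite{LM4}, and
Magyar \cite{Mag} gave a version for other Lie types. Blasiak, Morse, Pun and
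Summers \cite{BMPS1,BMPS2} identified the functions of \cite{LM1,LM2} with
Catalan functions. Their work attaches to every $k$-bounded partition $\lambda$
an operator $\BB_\lambda$ with $\BB_\lambda\cdot1=s^{(k)}_\lambda[X;t]$, which
equals $B_{R_\ell}$ when $\lambda=R_\ell$. The result closest to ours is due to
Denton \cite{De}, who found a second source of factorizations at $t=1$: if the
$k$-boundary of the core of $\lambda$ is disconnected, then $s^{(k)}_\lambda[X]$
is the product of the $k$-Schur functions of the pieces (see also \cite{Ko}).
All these results give sufficient conditions for a factorization. To our
knowledge, it was not known whether other factorizations exist, nor whether
Denton's theorem has a $t$-analog.

We answer both questions. Call a place where the $k$-boundary is disconnected a
\emph{break}. Call a nonempty partition \emph{prime} if it is a $k$-rectangle,
or if it is irreducible and has no break. A $k$-bounded partition $\lambda$ is
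taken apart into primes by first removing $k$-rectangles
$R_{\ell_1},\dots,R_{\ell_j}$, and then cutting what remains at its breaks into
$\rho^{(1)},\dots,\rho^{(p)}$. We prove the operator identity
\begin{equation}\label{introop}
t^c\,\BB_\lambda=B_{R_{\ell_1}}\cdots B_{R_{\ell_j}}\,
\BB_{\rho^{(1)}}\cdots\BB_{\rho^{(p)}}\,,\qquad c\in\mathbb N\,,
\end{equation}
which contains both \eqref{LMthm} and the $t$-analog of Denton's theorem. At
$t=1$ it reads
\begin{equation}\label{introfac}
s^{(k)}_\lambda[X]=s_{R_{\ell_1}}[X]\cdots s_{R_{\ell_j}}[X]\;
s^{(k)}_{\rho^{(1)}}[X]\cdots s^{(k)}_{\rho^{(p)}}[X]\,.
\end{equation}
Our main result, Theorem~\ref{main}, is that nothing further can be extracted:
\emph{every factor in \eqref{introfac} is an irreducible polynomial, over any
field}. In particular, every divisor of a Schubert class in the homology of the
affine Grassmannian of $SL_{k+1}$ is, up to sign, a Schubert class.

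Unique factorization then yields converses. For all $k$-bounded $\mu$ and $\nu$,
Theorem~\ref{prod} decides by explicit inequalities whether
\begin{equation}
s^{(k)}_\mu[X]\,s^{(k)}_\nu[X]=s^{(k)}_{\mu\cup\nu}[X]\,,
\end{equation}
and shows that otherwise the product is not a multiple of any $k$-Schur
function. For arbitrary $t$, Theorem~\ref{tprod} does the same for
\begin{equation}\label{introt}
\BB_\mu\,s^{(k)}_\nu[X;t]=t^d\,s^{(k)}_{\mu\cup\nu}[X;t]\,,
\end{equation}
provided that the parts of $\mu$ left after removing its $k$-rectangles are all
at least $\nu_1$. This range includes \eqref{LMthm}. Outside it we obtain only a
necessary condition for \eqref{introt}. That condition suffices to show that
$\BB_\mu$ acts simply on every $k$-Schur function only if $\mu$ is a union of
$k$-rectangles, and that the primes index exactly the nonconstant functions that
no $\BB_\mu$ produces from a smaller nonconstant one.

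\section{Definitions}

\subsection{Partitions}
Fix $k\ge1$. Unless stated otherwise, a partition
$\lambda=(\lambda_1,\dots,\lambda_L)$ is $k$-bounded, meaning $\lambda_1\le k$,
and has $L=\ell(\lambda)$ positive parts. Its \emph{rows} are the indices
$1,\dots,L$, and we put $\lambda_i=0$ for $i>L$. The smallest part is
$\min\lambda$, and $m_a(\lambda)$ is the number of parts equal to $a$. We write
$(\mu,\nu)$ for concatenation and $\mu\cup\nu$ for its decreasing rearrangement.
The notation $|\gamma|_c$ of \eqref{LMthm} is used for any
$\gamma\in\mathbb N^L$. A partition is \emph{irreducible} if
$m_a(\lambda)\le k-a$ for $a=1,\dots,k$. Each $\lambda$ is in a unique way the
union of some $k$-rectangles and an irreducible partition $\bar\lambda$.

The function
\begin{equation}
\beta(i)=i+k+1-\lambda_i
\end{equation}
is strictly increasing, and $\beta(i)>i$. An \emph{edge} $i\to j$ of $\lambda$
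is a pair of rows with $i<j<\beta(i)$. Define $\kappa=\kappa(\lambda)$ by
$\kappa_i=\lambda_i+\kappa_{\beta(i)}$, with $\kappa_i=0$ for $i>L$. A row $M<L$
is a \emph{break} of $\lambda$ if
\begin{equation}
\kappa_{M+1}=\kappa_{\beta(M)}\,.
\end{equation}
(The sequence $\kappa$ is the $(k+1)$-core of $\lambda$ \cite{LM3}, and a break
is a place where it splits in the sense of \cite{De}. The proofs do not use
this interpretation.) Given integers $M,d\ge0$, we define \emph{blocks}
\begin{equation}\label{blocks}
J_s=\{n_s,n_s+1,\dots,n_s+d\}\,,\qquad n_1=M+1\,,\quad n_{s+1}=\beta(n_s)\,.
\end{equation}
If $\lambda$ is constant on $J_s$, then $\beta(n_s+p)=n_{s+1}+p$ for
$0\le p\le d$.

\begin{property}\label{break}
Let $\lambda=(\mu,\nu)$, with $0<M=\ell(\mu)<L$ and $d=k-\lambda_M$.
\begin{enumerate}
\item[(a)] $M$ is a break if and only if $\lambda$ is constant on every $J_s$.
\item[(b)] If $M$ is a break, then
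$\kappa_i(\lambda)=\kappa_i(\mu)+\kappa_{M+1}(\lambda)$ for all $i\le\beta(M)$.
\end{enumerate}
\end{property}
\pf For $i<j$ we have
\begin{equation}\label{diff}
\kappa_i-\kappa_j=(\lambda_i-\lambda_j)+(\kappa_{\beta(i)}-\kappa_{\beta(j)})\,.
\end{equation}
By descending induction $\kappa$ is weakly decreasing, so both terms on the right
are nonnegative. Iterating \eqref{diff} from
$(i,j)=(n_1,n_1+d)=(M+1,\beta(M))$ gives (a). Assertion (b) is clear for
$M<i\le\beta(M)$. It follows for $i\le M$ by descending induction, since then
$\beta(i)\le\beta(M)$.
\done

For $\nu\neq\emptyset$, let $\varepsilon(\nu)$ be the number of $i$ with
$\kappa_i(\nu)=\kappa_1(\nu)$. For nonempty irreducible $\mu$ and $\nu$, write
\begin{equation}\label{order}
\mu\succ\nu\qquad\text{if}\qquad\min\mu+\varepsilon(\nu)>k\,.
\end{equation}
By \eqref{diff}, the first $\varepsilon(\nu)$ parts of $\nu$ are equal, so
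$\varepsilon(\nu)\le k-\nu_1$. Hence $\mu\succ\nu$ implies $\min\mu>\nu_1$, and
it follows that $\succ$ is a strict partial order.

\begin{property}\label{chain}
Let $\rho^{(1)},\dots,\rho^{(p)}$ be nonempty and irreducible. Their
concatenation $\lambda$ is an irreducible partition with a break at each of the
$p-1$ junctions if and only if $\rho^{(1)}\succ\cdots\succ\rho^{(p)}$. In that
case the other breaks of $\lambda$ are those of the $\rho^{(s)}$.
\end{property}
\pf A chain concatenates to an irreducible partition, by the preceding remark.
The junction after $\rho^{(s)}$ is a break exactly when
$\kappa_1(\nu)=\kappa_{k+1-\min\rho^{(s)}}(\nu)$, where
$\nu=(\rho^{(s+1)},\dots,\rho^{(p)})$. If the later junctions are breaks,
Property~\ref{break}(b) lets us replace $\nu$ by $\rho^{(s+1)}$, and the
condition becomes $\rho^{(s)}\succ\rho^{(s+1)}$. The equivalence follows by
descending induction on $s$. The last assertion also follows from
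Property~\ref{break}(b).
\done

\begin{definition}
A partition is \emph{prime} if it is a $k$-rectangle, or if it is nonempty,
irreducible and has no break. The \emph{components} of $\lambda$ are the pieces
obtained by cutting $\bar\lambda$ at all its breaks. The \emph{prime factors} of
$\lambda$ are its components together with the $k$-rectangles removed in forming
$\bar\lambda$, counted with multiplicity.
\end{definition}

By Property~\ref{chain}, the components of $\lambda$ are prime and form a chain
for $\succ$. Conversely, any such chain and any multiset of $k$-rectangles are
together the prime factors of their union. For example, when $k=4$, eight of the
$23$ nonempty irreducible partitions have a break:
\begin{equation}
2|111,\quad22|111,\quad3|11,\quad3|111,\quad3|22,\quad3|221,\quad
32|111,\quad3|22|111\,.
\end{equation}
The other fifteen are prime.

\subsection{Symmetric functions}
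Let $h_c$ and $e_c$ be the complete and elementary symmetric functions, with
$h_0=1$ and $h_c=0$ for $c<0$, and let $h_\gamma=\prod_ih_{\gamma_i}$. The
substitution $f\mapsto f[X+y]$ is the algebra map
$h_c\mapsto\sum_{j\ge0}y^jh_{c-j}$. The vertex operators \cite{Ji,SZ}
\begin{equation}
B_m=\sum_{i\ge0}h_{m+i}[X]\;h_i[X(t-1)]^\perp\,,\qquad m\in\mathbb Z\,,
\end{equation}
preserve $\mathbb Z[t][h_1,h_2,\dots]$, become multiplication by $h_m$ at $t=1$,
and satisfy
\begin{equation}\label{rel}
B_mB_n+B_{n-1}B_{m+1}=t\,(B_{m+1}B_{n-1}+B_nB_m)\,.
\end{equation}
Define a $\mathbb Z[t]$-linear map on Laurent polynomials in $z_1,\dots,z_L$ by
$\langle z^\gamma\rangle=B_{\gamma_1}\cdots B_{\gamma_L}$. For an interval $J$
of indices, let $V_J$ be the product of $1-tz_i/z_j$ over $i<j$ in $J$. The
operators of \cite{SZ} are $B_\gamma=\langle z^\gamma V_{[1,L]}\rangle$. The
Catalan operator of a partition $\lambda$ is
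\begin{equation}
\BB_\lambda=\langle K_\lambda\rangle\,,\qquad
K_\lambda=z^\lambda\prod_{i\to j}(1-tz_i/z_j)\,.
\end{equation}
If $\lambda_1+L-1\le k$, and in particular if $\lambda$ is a $k$-rectangle, all
pairs of rows are edges and $\BB_\lambda=B_\lambda$. The one substantial result
that we quote is the theorem of Blasiak, Morse, Pun and Summers
\cite[\S1.2 and \S3]{BMPS2} that the $k$-Schur functions of \cite{LM1,LM2} are
given by
\begin{equation}\label{cat}
s^{(k)}_\lambda[X;t]=\BB_\lambda\cdot1\,.
\end{equation}

\section{Vertex operators and breaks}\label{secop}

The aim of this section is the following pair of operator identities.

\begin{theorem}\label{op}
Let $\lambda$ be a $k$-bounded partition.
\begin{enumerate}
\item[(a)] If $\lambda=(\mu,\nu)$ and $\ell(\mu)$ is a break of $\lambda$, then
$\BB_\mu\BB_\nu=\BB_\lambda$.
\item[(b)] For $1\le\ell\le k$, we have
$B_{R_\ell}\BB_\lambda=t^{|\lambda|_\ell}\,\BB_{R_\ell\cup\lambda}$.
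\end{enumerate}
\end{theorem}

Applying (b) to $1$ gives \eqref{LMthm}, and (a) at $t=1$ is Denton's theorem.
Repeated use of both parts gives:

\begin{corollary}\label{fac}
If $\lambda$ has prime factors $R_{\ell_1},\dots,R_{\ell_j}$ and
$\rho^{(1)}\succ\cdots\succ\rho^{(p)}$, then \eqref{introop} and
\eqref{introfac} hold.
\end{corollary}

We first establish two identities, and prove the theorem at the end of the
section.

\subsection{Identities on vertex operators}
Let $J$ be an interval whose variables, in order, are $x_0,\dots,x_d$. With
$\delta=(d,\dots,1,0)$, put
\begin{equation}
\Pi_JF=\frac{\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma(x^\delta F)}
{\prod_{p<q}(x_p-x_q)}\,,
\end{equation}
where $\sigma$ permutes $x_0,\dots,x_d$. Call a Laurent polynomial
\emph{$J$-balanced} if it is $V_J$ times a Laurent polynomial symmetric in
$x_0,\dots,x_d$.

\begin{lemma}\label{sym}
If $G$ is $J$-balanced, then $\langle GF\rangle=\langle G\,\Pi_JF\rangle$ for
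every Laurent polynomial $F$.
\end{lemma}
\pf Relation \eqref{rel} says that $\langle(x_{p+1}-tx_p)S\rangle=0$ whenever $S$
is symmetric in $x_p$ and $x_{p+1}$. Since
$V_Jx^{-\delta}=(x_0\cdots x_d)^{-d}\prod_{p<q}(x_q-tx_p)$, the polynomial
$Gx^{-\delta}$ has this form for every $p$. Hence
$\langle Gx^{-\delta}H\rangle$ changes sign when two adjacent variables are
exchanged in $H$, and so depends only on the antisymmetrization of $H$. The
polynomials $x^\delta F$ and $x^\delta\,\Pi_JF$ have the same antisymmetrization.
\done

We evaluate $\Pi_J$ by Formula~\ref{repro} of the Appendix: if $F$ is a
polynomial in $x_1,\dots,x_d$ of degree at most $p$ in each $x_p$, then
\begin{equation}\label{rep}
\Pi_J\Bigl(F(x_1,\dots,x_d)\prod_{0\le q<p\le d}(1-w_p/x_q)\Bigr)
=F(w_1,\dots,w_d)\,.
\end{equation}

The first identity appears in \cite{LM2} for $m\ge\ell$, and is among the
commutation relations of the quantum $Q$-system \cite{DK}. We include a short
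proof.

\begin{identity}\label{comm}
If $|m-\ell|<r$, then $B_{\ell^r}B_m=t^{m-\ell}B_mB_{\ell^r}$.
\end{identity}
\pf We may assume $r\ge2$. Using variables $z_0,\dots,z_r$, put
\[
G(a,b)=\bigl\langle z_0^a(z_1\cdots z_{r-1})^\ell z_r^b\,
V_{[0,r]}/(1-tz_0/z_r)\bigr\rangle\,.
\]
Lemma~\ref{sym} and \eqref{rep}, with $J=[1,r]$, $F=1$, $w_{r-1}=tz_0$ and the
other $w_p$ zero, give $G(m,\ell)=B_mB_{\ell^r}$. With $J=[0,r-1]$,
$F=\prod_{p=1}^{r-1}(1-tz_p/z_r)$ and all $w_p$ zero, they give
$G(\ell,m)=B_{\ell^r}B_m$. Finally,
\[
G(a,b)-t\,G(a+1,b-1)=B_{(a,\ell^{r-1},b)}\,.
\]
By Lemma~\ref{sym} the right side vanishes if $0<b-\ell<r$ or $0<\ell-a<r$,
because $(a,\ell^{r-1},b)+\delta$ then has a repeated entry. Iterating gives
$G(\ell,m)=t^{m-\ell}G(m,\ell)$.
\done

A row $i$ with $\lambda_i\ge\ell$ sends at most $k-\lambda_i$ edges and receives
at most $k-\ell$. In every monomial $z^\gamma$ of $K_\lambda$ we therefore have
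$|\gamma_i-\ell|\le k-\ell$, and so
\begin{equation}\label{window}
B_{R_\ell}B_{\gamma_i}=t^{\gamma_i-\ell}B_{\gamma_i}B_{R_\ell}
\qquad\text{if }\lambda_i\ge\ell\,.
\end{equation}

The second identity carries the edges that cross a cut through a sequence of
constant blocks. It is in the spirit of the mirror lemmas of \cite{BMPS1}, but
treats a whole block at once and keeps the error term exactly. We use the
convention that $1/z_j=0$ for $j>L$.

\begin{identity}\label{trans}
Let $\lambda=(\mu,\nu)$ with $M=\ell(\mu)<L$. Let $0\le d\le k-\lambda_{M+1}$,
with $d\ge k-\lambda_M$ if $M>0$. Suppose that $\lambda$ is constant and positive
on each of $J_1,\dots,J_{m-1}$, where $m\ge1$. Write
$K_\lambda=\Gamma_1\cdots\Gamma_mK'$, where $\Gamma_1$ collects the factors of
the edges from $\mu$ to $\nu$, and $\Gamma_s$ those of the edges from $J_{s-1}$
to $J_s$. With $d_i=\beta(i)-M-1$,
\begin{equation}
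\BB_\lambda=\Bigl\langle K'\prod_{i\le M}\ \prod_{0\le q<d_i}
(1-t^mz_i/z_{n_m+q})\Bigr\rangle
\qquad\text{and}\qquad\BB_\mu\BB_\nu=\langle K'\rangle\,.
\end{equation}
\end{identity}
\pf The blocks are disjoint, since $n_{s+1}-n_s=k+1-\lambda_{n_s}>d$. The $d_i$
with $i\le M$ are distinct and at most $d$. Put $x^{(s)}_p=z_{n_s+p}$. Then
\[
\Gamma_s=\prod_{0\le q<p\le d}\bigl(1-w^{(s)}_p/x^{(s)}_q\bigr)\,,
\]
where $w^{(s)}_p=tx^{(s-1)}_p$ for $s\ge2$, while $w^{(1)}_p=tz_i$ if $p=d_i$
for some $i\le M$, and $w^{(1)}_p=0$ otherwise.

We check that $K'$ is $J_s$-balanced for $s<m$. The rows of $J_s$ carry equal
parts, and any two of them form an edge because $d\le k-\lambda_{n_s}$. Each of
them sends an edge to every row strictly between $J_s$ and $J_{s+1}$, and the
remaining edges leaving $J_s$ belong to $\Gamma_{s+1}$. All edges entering $J_1$
belong to $\Gamma_1$. For $s\ge2$, the edges from $J_{s-1}$ to $J_s$ belong to
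$\Gamma_s$. Since $\beta$ is increasing, a row before $J_{s-1}$ sends no edge to
$J_s$, and a row strictly between $J_{s-1}$ and $J_s$ sends an edge to every row
of $J_s$. This proves the claim.

Let $F(x_1,\dots,x_d)=\prod_{0\le q<p\le d}(1-x_p/x^{(m)}_q)$. It has degree at
most $p$ in $x_p$, and $\Gamma_m=F(w^{(m)})$. The factors
$\Gamma_1,\dots,\Gamma_{s-1}$ do not involve $J_s$. So for $s=m-1,\dots,1$,
Lemma~\ref{sym} and \eqref{rep} give
\[
\bigl\langle K'\Gamma_1\cdots\Gamma_s\,F(t^{m-s}x^{(s)})\bigr\rangle
=\bigl\langle K'\Gamma_1\cdots\Gamma_{s-1}\,F(t^{m-s}w^{(s)})\bigr\rangle\,.
\]
Hence $\BB_\lambda=\langle K'F(t^{m-1}w^{(1)})\rangle$, which is the first
formula. As $\BB_\mu\BB_\nu=\langle K_\lambda/\Gamma_1\rangle$, the same
computation with $w^{(1)}=0$ gives the second.
\done

\subsection{Proof of Theorem~\ref{op}}
For (a), take $d=k-\lambda_M$ and the least $m$ with $n_m>L$.
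Property~\ref{break}(a) allows us to apply Identity~\ref{trans}, and the product
in its first formula equals $1$.

For (b), write $\lambda=(\mu,\nu)$, where $\mu$ consists of the $M$ parts larger
than $\ell$. Apply Identity~\ref{trans} to $(\mu,R_\ell,\nu)$, cut after $\mu$,
with $d=k-\ell$ and $m=2$. The block $J_1$ consists of the rows of $R_\ell$, and
$K'$ is the product of $K_\mu$, $K_{R_\ell}$ and $K_\nu$ in disjoint variables.
The remaining product has one factor $1-t^2z_i/z_j$ for each edge of $\lambda$
from $\mu$ to $\nu$. Thus $\BB_{R_\ell\cup\lambda}$ is obtained from
$K_\lambda$ by replacing each monomial $z^\gamma$ with
\[
t^{\gamma_1+\cdots+\gamma_M-|\mu|}\,B_{\gamma_1}\cdots B_{\gamma_M}\,
B_{R_\ell}\,B_{\gamma_{M+1}}\cdots B_{\gamma_L}\,.
\]
By \eqref{window} this equals $t^{M\ell-|\mu|}B_{R_\ell}\langle z^\gamma\rangle$,
and $|\mu|-M\ell=|\lambda|_\ell$.
\done

\section{Leading monomials}\label{seclead}

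Throughout this section $t=1$, so that $\langle z^\gamma\rangle=h_\gamma$. We
work in $\FF[h_1,h_2,\dots]$ for an arbitrary field $\FF$, and abbreviate
$s^{(k)}_\lambda[X]$ to $s^{(k)}_\lambda$. We shall see that a factorization of
$s^{(k)}_\lambda$ distributes the parts of $\lambda$ between the two factors.
Two lemmas will then restrict how this can happen.

Put $v_c=h_{c-1}h_{c+1}/h_c^2$ for $c\ge1$. The elements $h_1,v_1,v_2,\dots$ are
algebraically independent, and
\begin{equation}\label{hv}
h_\gamma=h_1^{|\gamma|}\prod_{c\ge1}v_c^{|\gamma|_c}
\qquad\text{for }\gamma\in\mathbb N^L\,.
\end{equation}

\begin{property}\label{tri}
Let $\lambda\in\mathbb N^L$ be weakly decreasing. Let $z^\gamma$ be $z^\lambda$
times a product of ratios $z_i/z_j$ with $i<j$, and suppose $h_\gamma\neq0$. Then
every ratio used has $\lambda_j>0$, and $h_\gamma/h_\lambda$ is a monomial in the
$v_c$. If $\lambda_N\ge c\ge\lambda_{N+1}$, the exponent of $v_c$ is at least the
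number of ratios used with $i\le N<j$. In particular, a ratio $z_i/z_j$ forces
divisibility by every $v_c$ with $\lambda_i\ge c\ge\lambda_j$.
\end{property}
\pf The largest $j$ that occurs has $0\le\gamma_j<\lambda_j$. If
$\lambda_i\ge c$ for $i\le N$ and $\lambda_i\le c$ for $i>N$, then
$|\gamma|_c-|\lambda|_c\ge\sum_{i\le N}(\gamma_i-\lambda_i)$. The right side
counts the ratios with $i\le N<j$. Now use \eqref{hv}.
\done

It follows that $s^{(k)}_\lambda=h_\lambda\,\hat s_\lambda$, where
$\hat s_\lambda$ is a polynomial in the $v_c$ with constant term $1$. By unique
factorization in $\FF[h_1,v_1,v_2,\dots]$, every divisor $f$ of
$s^{(k)}_\lambda$ has the same form after scaling:
\begin{equation}
f=h_{\sh f}\,\hat f\,,
\end{equation}
where $\sh f$ is a partition and $\hat f$ is a polynomial in the $v_c$ with
constant term $1$. We always scale divisors in this way. If
$s^{(k)}_\lambda=fg$, then $\lambda=\sh f\cup\sh g$ and
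$\hat s_\lambda=\hat f\hat g$.

\begin{property}\label{face}
Let $\rho$ consist of the parts of $\lambda$ that lie in $[b,a]$. Then
$\hat s_\lambda$ and $\hat s_\rho$ agree after setting $v_c=0$ for all
$c\notin[b,a]$.
\end{property}
\pf By Property~\ref{tri}, a surviving term uses only edges between rows of
$\rho$, and these are exactly the edges of $\rho$.
\done

\subsection{Equal parts}
Give $h_c$ the weight $\max(c-2,0)$ and $y$ the weight $0$, so that the weight of
$h_\gamma$ is its exponent of $v_2$. For a nonzero polynomial $f$, let $\wt f$
be the least weight of its monomials, and let $\ini f$ be its part of that
weight. Let $E_r$ be $e_r$ evaluated at $h_3=h_4=\cdots=0$. Thus $E_0=1$,
$E_1=h_1$ and $E_r=h_1E_{r-1}-h_2E_{r-2}$, and $E_r$ is monic of degree $r$ in
$h_1$.

\begin{property}\label{addy}
Let $k\ge2$, suppose that $r=m_1(\lambda)$ satisfies $1\le r\le k$, and put
$N=L-r$. Let $I$ be the set of rows among $1,\beta(1),\beta^2(1),\dots$, let
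$I'=I\cap[1,N]$, and let $D=\sum_{i\in I'}(\lambda_i-2)$.
\begin{enumerate}
\item[(a)] The degree of $s^{(k)}_\lambda[X+y]$ in $y$ is
$\sum_{i\in I}\lambda_i$. Its top coefficient is $s^{(k-1)}_{\lambda\setminus I}$,
where $\lambda\setminus I$ is $\lambda$ with the rows of $I$ deleted.
\item[(b)] We have $\wt s^{(k)}_\lambda=\wt s^{(k)}_\lambda[X+y]+D$. There are
nonzero $Q,Q'\in\FF[h_2,h_3,\dots]$ such that
\begin{equation}\label{inform}
\ini s^{(k)}_\lambda=E_r\,Q\,,\qquad
\ini s^{(k)}_\lambda[X+y]=y^D(y^2+h_1y+h_2)^{|I'|}\,\psi\,Q'\,,
\end{equation}
where $\psi=E_r$ if $I=I'$, and $\psi=E_r+yE_{r-1}$ otherwise.
\end{enumerate}
\end{property}
\pf No exponent in $K_\lambda$ exceeds $k$, so we may set $h_c=0$ for $c>k$.
With $\theta=\sum_{j=0}^kh_jy^{-j}$, we have for all $c\le k$
\[
h_c[X+y]=\theta\,y^c-\sum_{p\ge1}y^{-p}h_{c+p}\,.
\]
The evaluation $z_j^c\mapsto h_c[X+y]$ is therefore the sum of two operations.
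The first sets $z_j=y$ and multiplies by $\theta$. The second multiplies by
$(1-y/z_j)^{-1}=-\sum_{p\ge1}(z_j/y)^p$ and then applies $z_j^c\mapsto h_c$.

Expand the rows $j\le N_0$ in this way, where $N_0$ is $L$ or $N$, and let $U$ be
the set of rows given the first operation. The term of $U$ vanishes if two rows
of $U$ form an edge. Otherwise each row $j\notin U$ receives at most one edge
from $U$. Call $j$ \emph{covered} if it receives one, and \emph{uncovered} if
not. A covered row carries a factor $1-y/z_j$, so the term of $U$ is the
evaluation of
\begin{equation}\label{term}
\theta^{|U|}\,y^{\sum_{i\in U}\lambda_i}\,K^U
\prod_{\substack{j\to i\\ i\in U}}\Bigl(1-\frac{z_j}y\Bigr)
\prod_{\substack{j\le N_0\\ \text{uncovered}}}
\Bigl(-\sum_{p\ge1}\frac{z_j^p}{y^p}\Bigr)
\prod_{\substack{j>N_0\\ \text{covered}}}\Bigl(1-\frac y{z_j}\Bigr)\,.
\end{equation}
Here $K^U$ is $K_\lambda$ with every factor involving a row of $U$ removed, and
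$z_j^c$ is sent to $h_c$ for $j\le N_0$ and to $h_c[X+y]$ for $j>N_0$. Since
$\beta$ is increasing, the $s$-th element of $U$ is at least $\beta^{s-1}(1)$.
Moreover, $U=I\cap[1,N_0]$ is the only choice that leaves no uncovered row in
$[1,N_0]$.

For (a), take $N_0=L$. The degree of \eqref{term} in $y$ is at most
$\sum_{i\in I}\lambda_i$ minus the number of uncovered rows. So the top
coefficient is $\langle K^I\rangle$. A row $j\notin I$ satisfies $i<j<\beta(i)$
for some $i\in I$, whence $\beta(i)<\beta(j)<\beta^2(i)$. Thus exactly one of the
$k-\lambda_j$ integers strictly between $j$ and $\beta(j)$ lies in the orbit of
$1$. It follows that $\lambda\setminus I$ is $(k-1)$-bounded, and that $K^I$ is
the polynomial $K_{\lambda\setminus I}$ formed with $k-1$ in place of $k$.

For (b), take $N_0=N$. A monomial $z^\gamma$ of \eqref{term} contributes weight
at least $\sum(\gamma_j-2)$, summed over $j\in[1,N]\setminus U$. This sum equals
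$|\lambda|_2-\sum_{i\in U}(\lambda_i-2)$, plus the number of ratios $z_j/y$ used,
plus the number of ratios $z_j/z_{j'}$ used with $j\le N<j'$. The weight is
therefore at least $|\lambda|_2-D$. Equality holds exactly when $U=I'$, none of
these ratios is used, $\gamma_j\ge2$ for all $j\in[1,N]\setminus U$, and neither
$\theta$ nor the last $r$ rows contribute an $h_c$ with $c\ge3$. These terms add
up to a product of the form \eqref{inform}. The factor $Q'$ comes from the rows
in $[1,N]\setminus I'$, and is nonzero by Property~\ref{tri}. The factor $\psi$
comes from the last $r$ rows.

Since $r\le k$, any two of the last $r$ rows form an edge. The covered ones are
the first $c$ of them, where $c=r$ if and only if $I=I'$. As
$h_p[X+y]-y\,h_{p-1}[X+y]=h_p$, these rows contribute the $r\times r$
determinant whose $(i,j)$ entry is $h_{1-i+j}$ for $i\le c$ and
$h_{1-i+j}[X+y]$ for $i>c$. If $c=r$, this is $e_r$. If $c<r$, subtract $y$ times
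row $i+1$ from row $i$, for $i=c+1,\dots,r-1$ in turn. Only the last row,
$(0,\dots,0,1,h_1+y)$, still involves $y$, and the determinant is
$e_r+ye_{r-1}$. This gives $\psi$. The same count applied to $K_\lambda$ itself
shows that $\ini s^{(k)}_\lambda=E_rQ$ and $\wt s^{(k)}_\lambda=|\lambda|_2$.
\done

\begin{lemma}\label{equal}
Suppose that $m_a(\lambda)\le k+1-a$ and $s^{(k)}_\lambda=fg$. Then $a$ is not a
part of both $\sh f$ and $\sh g$.
\end{lemma}
\pf We use induction on $k$. The case $k=1$ is trivial, so let $k\ge2$.

Suppose first that $a\ge2$. Let $\pi f$ be obtained from $f$ by keeping the
monomials with the largest number of factors and then replacing each $h_c$ by
$h_{c-1}$. The map $\pi$ is multiplicative. By \eqref{hv} it keeps the monomials
with the least exponent of $v_1$, and the replacement sends $v_c$ to $v_{c-1}$
for $c\ge2$. So $\sh(\pi f)$ is $\sh f$ with every part lowered by $1$. Further,
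\[
\pi s^{(k)}_\lambda=\langle K_\lambda/(z_1\cdots z_L)\rangle
=s^{(k-1)}_{\lambda-1^L}\,,
\]
where Property~\ref{tri} lets us discard the rows that become zero. (This is the
shift invariance of \cite{BMPS1}.) The induction hypothesis, applied to the part
$a-1$, gives the result.

Now let $a=1$. We may assume $r=m_1(\lambda)\ge1$, and we use the notation of
Property~\ref{addy}. Put $F=\ini f[X+y]$ and $G=\ini g[X+y]$, so that $FG$ is
given by \eqref{inform}. The monomial $h_{\sh f}$ occurs in $\ini f$, so
$\deg_{h_1}\ini f\ge m_1(\sh f)$. The same holds for $g$, and
$\deg_{h_1}\ini(fg)=r$. Hence
\begin{equation}\label{degh1}
\deg_{h_1}\ini f=m_1(\sh f)\,.
\end{equation}

\emph{Step 1: if $\psi$ divides $F$, then $m_1(\sh f)=r$.} Let $y^{D(f)}$ be the
lowest power of $y$ in $F$. For the moment give $y$ the weight $1$. The lowest
part of $h_1[X+y]$ is then $h_1$, and for $c\ge2$ that of $h_c[X+y]$ is
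$\tilde h_c=\sum_{j=0}^{c-2}y^jh_{c-j}$. These are algebraically independent
over $\FF[y]$. So the lowest part of $f[X+y]$ is
$\tilde f=(\ini f)(h_1,\tilde h_2,\tilde h_3,\dots)$, and its weight is $\wt f$.
In terms of the original weights, this implies
\[
\wt f[X+y]+D(f)\ge\wt f\,.
\]
Both sides are additive under products, and they agree for $fg$ by
Property~\ref{addy}(b). So they agree for $f$, and the terms of $F$ of degree
$D(f)$ in $y$ are terms of $\tilde f$. Since the $\tilde h_c$ do not involve
$h_1$, these terms have degree at most $m_1(\sh f)$ in $h_1$, by \eqref{degh1}.
If $\psi$ divides $F$, their sum is divisible by $\psi|_{y=0}=E_r$, and so
$m_1(\sh f)\ge r$.

\emph{Step 2: $\psi$ divides $F$ or $G$.} By the recurrence, a common factor of
$E_r$ and $E_{r-1}$ divides a power of $h_2$. As $E_r$ is monic in $h_1$, they
are coprime. If $I\neq I'$, then $\psi=E_r+yE_{r-1}$ is therefore irreducible,
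and we are done.

Suppose $I=I'$. The last element $i$ of $I$ satisfies $i\le N$ and $\beta(i)>L$,
so $r\le k-\lambda_i\le k-2$. Let $f'$ and $g'$ be the top coefficients in $y$ of
$f[X+y]$ and $g[X+y]$. Then $f'g'=s^{(k-1)}_{\lambda\setminus I}$, and
$m_1(\lambda\setminus I)=r$. By induction we may assume $m_1(\sh f')=r$, so that
$\deg_{h_1}\ini f'\ge r$. We have $\deg_yF\le\deg_yf[X+y]$, and likewise for
$g$. By Property~\ref{addy}, equality holds for the product, and hence for $f$.
The top coefficient of $F$ in $y$ is thus $\ini f'$. On the other hand, since
$y^2+h_1y+h_2$ is irreducible, \eqref{inform} shows that
\[
F=y^{D(f)}(y^2+h_1y+h_2)^p\,E\,Q''
\]
for some $p\ge0$, some divisor $E$ of $E_r$ and some divisor $Q''$ of $Q'$. Its
top coefficient is $EQ''$. Therefore $\deg_{h_1}E\ge r$, and $E$ is a scalar
multiple of $E_r=\psi$.
\done

\subsection{Distinct parts}
At a break, $s^{(k)}_\lambda$ is the product of the functions of the two pieces.
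The next lemma finds the first discrepancy at a row that is not a break.

\begin{lemma}\label{link}
Let $\lambda$ be irreducible, and let $a>\min\lambda$ be a part whose last row is
not a break. There are a part $b<a$ of $\lambda$ and an integer $j\ge1$ with the
following property. If $\mu$ consists of the parts of $\lambda$ equal to $a$, and
$\nu$ of those in $[b,a-1]$, then
\begin{equation}\label{linkeq}
\hat s_{(\mu,\nu)}=\hat s_\mu\,\hat s_\nu-Y^j(1+\cdots)\,,\qquad
Y=v_bv_{b+1}\cdots v_a=\frac{h_{a+1}h_{b-1}}{h_ah_b}\,,
\end{equation}
where the dots stand for a polynomial in the $v_c$ without constant term.
\end{lemma}
\pf Form the blocks \eqref{blocks}, with $M$ the last row of part $a$ and
$d=k-a$. By Property~\ref{break}(a), there is a first block $J_m$ on which
$\lambda$ is not constant. Put $b=\lambda_{n_m}$, so that $1\le b<a$. Now replace
$\lambda$ by $(\mu,\nu)$ and renumber the rows. The blocks $J_1,\dots,J_{m-1}$
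are intact, and $M=r=m_a(\lambda)\le d$ by irreducibility. The rows remaining in
$J_m$ form an interval $Z=[n_m,L]$ of size $r'$, with $1\le r'\le d$, and they
all carry the part $b$.

We have $d_i=d-r+i$. So Identity~\ref{trans} gives
$s^{(k)}_\mu s^{(k)}_\nu=\langle K'\rangle$ and
\[
s^{(k)}_\lambda=\langle K'F\rangle\,,\qquad
F=\prod_{i=1}^r\ \prod_{0\le q<\min(r',\,d-r+i)}(1-z_i/z_{n_m+q})\,.
\]
The polynomial $K'$ is $[1,r]$-balanced, since these rows have equal parts, any
two form an edge, and all edges leaving them belong to $\Gamma_1$. It is also
$Z$-balanced: any two rows of $Z$ form an edge, no edge leaves $Z$, and the edges
entering $Z$ are as described in the proof of Identity~\ref{trans}. By
Lemma~\ref{sym} we may replace $F$ by $\Pi_{[1,r]}\Pi_ZF$. Put
$j=\max(1,r+r'-d)$. Formula~\ref{minor} shows that $j\le\min(r,r')$ and
\[
\Pi_{[1,r]}\Pi_ZF=1-e_j(z_1,\dots,z_r)\,e_j(1/z_{n_m},\dots,1/z_L)+F_1\,,
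\]
where each monomial of $F_1$ is a product of more than $j$ ratios $z_i/z_{i'}$
with $i\le r$ and $i'\in Z$. For each $c\in[b,a]$ there is an $N$ with
$r\le N<n_m$ and $\lambda_N\ge c\ge\lambda_{N+1}$. Hence
$\langle K'F_1\rangle/h_\lambda$ is divisible by $Y^{j+1}$, by
Property~\ref{tri}.

By Lemma~\ref{sym} again, the product of the two $e_j$ may be replaced by
$z_1\cdots z_j/(z_{L-j+1}\cdots z_L)$. This monomial turns $z^\lambda$ into
$z^{\lambda^+}$, where $\lambda^+$ has its first $j$ entries raised to $a+1$ and
its last $j$ lowered to $b-1$. The vector $\lambda^+$ is weakly decreasing, and
$h_{\lambda^+}=h_\lambda Y^j$. By Property~\ref{tri}, the middle term contributes
$-h_\lambda Y^j(1+\cdots)$.
\done

For example, when $k=4$, $\lambda=(3,2,2,1,1)$ and $a=3$, the proof gives $b=1$
and $j=1$. Here $s^{(4)}_{32211}=h_3\,s^{(4)}_{2211}-h_4\,s^{(4)}_{221}$.

\section{Prime $k$-Schur functions}

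The two lemmas of Section~\ref{seclead} now combine to give our main result.

\begin{theorem}\label{main}
Let $\FF$ be any field. If $\lambda$ is prime, then $s^{(k)}_\lambda[X]$ is
irreducible in $\FF[h_1,h_2,\dots]$. Consequently, for every $k$-bounded
$\lambda$, \eqref{introfac} is the factorization of $s^{(k)}_\lambda[X]$ into
irreducible polynomials.
\end{theorem}
\pf Suppose that $s^{(k)}_\lambda[X]=fg$ with $f$ and $g$ nonconstant. Both are
homogeneous, so $\sh f$ and $\sh g$ are nonempty. By Lemma~\ref{equal} they have
no part in common. Choose the names so that $\min\lambda$ is a part of $\sh f$,
and put $a=\min(\sh g)>\min\lambda$. Since $\lambda$ has two distinct parts, it
is not a $k$-rectangle. It is therefore irreducible and has no break.

Take $b,j,\mu,\nu$ from Lemma~\ref{link}, and set $v_c=0$ for $c\notin[b,a]$. By
Property~\ref{face} and \eqref{linkeq}, we have
$\hat f\hat g=\hat s_\mu\hat s_\nu-Y^j(1+\cdots)$. Dividing by
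$\hat g\,\hat s_\nu$ in $\FF[[v_b,\dots,v_a]]$ gives
\begin{equation}\label{contra}
\frac{\hat s_\mu}{\hat g}-\frac{\hat f}{\hat s_\nu}=Y^j(1+\cdots)\,.
\end{equation}
Regard each monomial in the $v_c$ as a Laurent monomial in the $h_c$. As $a$ is
a part of neither $\sh f$ nor $\nu$, no monomial of $\hat f$ or $\hat s_\nu$ has
a negative power of $h_a$. The same is then true of $\hat f/\hat s_\nu$. As $b$
is a part of neither $\mu$ nor $\sh g$, no monomial of $\hat s_\mu/\hat g$ has a
negative power of $h_b$. But $Y^j$ has negative powers of both $h_a$ and $h_b$.
Its coefficient is thus $0$ on the left of \eqref{contra} and $1$ on the right,
a contradiction. The second assertion follows from Corollary~\ref{fac}.
\done

Since every subset of a chain is a chain, Property~\ref{chain} gives:

\begin{corollary}
Every divisor of $s^{(k)}_\lambda[X]$ in $\FF[h_1,h_2,\dots]$ is a scalar
multiple of a $k$-Schur function.
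\end{corollary}

Call $\mu$ and $\nu$ \emph{compatible} if, for every component $\rho$ of $\mu$
and every component $\rho'$ of $\nu$, either $\rho\succ\rho'$ or
$\rho'\succ\rho$.

\begin{theorem}\label{prod}
The product $s^{(k)}_\mu[X]\,s^{(k)}_\nu[X]$ is a scalar multiple of a $k$-Schur
function if and only if $\mu$ and $\nu$ are compatible. In that case it equals
$s^{(k)}_{\mu\cup\nu}[X]$.
\end{theorem}
\pf If $\mu$ and $\nu$ are compatible, their components together form a chain.
The prime factors of $\mu\cup\nu$ are then those of $\mu$ and those of $\nu$, and
Corollary~\ref{fac} applies. Conversely, suppose that the product is a multiple
of $s^{(k)}_\lambda[X]$. Distinct primes index polynomials with distinct leading
monomials. By Theorem~\ref{main} and unique factorization, the prime factors of
$\lambda$ are those of $\mu$ together with those of $\nu$. So the components of
$\mu$ and of $\nu$ together form a chain.
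\done

We return to arbitrary $t$, where scalars are taken from $\mathbb Q(t)$.

\begin{theorem}\label{tprod}
Let $\mu=\bar\mu\cup R_{\ell_1}\cup\cdots\cup R_{\ell_j}$ and $\nu$ be
$k$-bounded partitions. If $\BB_\mu\,s^{(k)}_\nu[X;t]$ is a scalar multiple of a
$k$-Schur function, then $\mu$ and $\nu$ are compatible. If no part of $\bar\mu$
is smaller than $\nu_1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\BB_\mu\,s^{(k)}_\nu[X;t]$ is a scalar multiple of a $k$-Schur
function;
\item[(ii)] $\bar\mu$ or $\bar\nu$ is empty, or
$\min\bar\mu+\varepsilon(\bar\nu)>k$;
\item[(iii)] $\BB_\mu\BB_\nu=t^d\,\BB_{\mu\cup\nu}$, where
$d=|\nu|_{\ell_1}+\cdots+|\nu|_{\ell_j}$.
\end{enumerate}
\end{theorem}
\pf Suppose that $\BB_\mu s^{(k)}_\nu[X;t]=c(t)\,s^{(k)}_\lambda[X;t]$. Both
symmetric functions have coefficients in $\mathbb Z[t]$, and
$s^{(k)}_\lambda[X]\neq0$, so $c(t)$ has no pole at $t=1$. Setting $t=1$ and
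using Theorem~\ref{prod} proves the first assertion.

Now assume the hypothesis on $\bar\mu$. If (i) holds, then $\mu$ and $\nu$ are
compatible, and the hypothesis forces the components of $\mu$ to come first in
the resulting chain. If $\bar\mu$ and $\bar\nu$ are nonempty,
Property~\ref{chain} shows that $(\bar\mu,\bar\nu)$ has a break at the junction.
Hence $\bar\mu\succ\bar\nu$, which is (ii).

Assume (ii). Theorem~\ref{op}(a) gives
$\BB_{\bar\mu}\BB_{\bar\nu}=\BB_{\bar\mu\cup\bar\nu}$. Suppose that
$\BB_{\bar\mu}\BB_\rho=\BB_{\bar\mu\cup\rho}$ for some $\rho$, and let
$\ell\le\nu_1$. By \eqref{window},
$B_{R_\ell}\BB_{\bar\mu}=t^{|\bar\mu|_\ell}\,\BB_{\bar\mu}B_{R_\ell}$. So
Theorem~\ref{op}(b) gives
\[
\BB_{\bar\mu}\BB_{R_\ell\cup\rho}
=t^{-|\rho|_\ell}\,\BB_{\bar\mu}B_{R_\ell}\BB_\rho
=t^{-|\bar\mu\cup\rho|_\ell}\,B_{R_\ell}\BB_{\bar\mu\cup\rho}
=\BB_{\bar\mu\cup R_\ell\cup\rho}\,.
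\]
Restoring the $k$-rectangles of $\nu$ one at a time, we obtain
$\BB_{\bar\mu}\BB_\nu=\BB_{\bar\mu\cup\nu}$. Multiplying on the left by
$B_{R_{\ell_1}}\cdots B_{R_{\ell_j}}$ and using Theorem~\ref{op}(b) on both sides
gives (iii). Finally, (iii) implies (i) by \eqref{cat}.
\done

\begin{corollary}
\begin{enumerate}
\item[(a)] The operator $\BB_\mu$ sends every $k$-Schur function to a scalar
multiple of a $k$-Schur function if and only if $\mu$ is a union of
$k$-rectangles.
\item[(b)] A nonempty partition $\lambda$ is prime if and only if
$s^{(k)}_\lambda[X;t]$ is not a scalar multiple of $\BB_\mu\,s^{(k)}_\nu[X;t]$
for any nonempty $\mu$ and $\nu$.
\end{enumerate}
\end{corollary}
\pf In (a), sufficiency is Theorem~\ref{tprod} with $\bar\mu$ empty. For
necessity take $\nu=\mu$, and note that $\mu$ is compatible with itself only if
it has no components. In (b), such an expression gives a factorization at $t=1$,
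as in the proof of Theorem~\ref{tprod}. Theorem~\ref{main} rules this out for a
prime. If $\lambda$ is not prime, Theorem~\ref{op} provides such an expression.
\done

The hypothesis on $\bar\mu$ in Theorem~\ref{tprod} cannot simply be dropped. For
$k=3$, the partitions $\mu=(1)$ and $\nu=(3)$ satisfy (ii), yet \eqref{rel} gives
\begin{equation}
B_1\,s^{(3)}_3[X;t]=t^2\,s^{(3)}_{31}[X;t]+(t-1)\,s^{(3)}_{22}[X;t]\,.
\end{equation}
We have not determined which compatible pairs outside this range satisfy (i).

\section{Appendix}

We prove two evaluations of $\Pi_J$ for completeness. The first is a form of the
reproducing property of the top double Schubert polynomial, and the second
reflects the first terms of Lascoux's resolution of a determinantal ideal.

\begin{formula}\label{repro}
Let $F$ be a polynomial in $x_1,\dots,x_d$ of degree at most $p$ in each $x_p$.
If neither the coefficients of $F$ nor $w_1,\dots,w_d$ involve $x_0,\dots,x_d$,
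then \eqref{rep} holds.
\end{formula}
\pf It suffices to treat $w_0,\dots,w_d$ as new indeterminates. Multiplying the
argument of $\Pi_J$ by $x^\delta$ gives $F(x)\prod_{q<p}(x_q-w_p)$, a polynomial
of degree at most $d$ in each $x_q$. Its antisymmetrization is therefore
$c\prod_{q<p}(x_q-x_p)$, with $c$ independent of $x$. Put $x_q=w_q$ for all $q$.
The product $\prod_{q<p}(w_{\sigma(q)}-w_p)$ vanishes unless $\sigma(q)\le q$ for
all $q$, that is, unless $\sigma$ is the identity. Hence $c=F(w)$.
\done

\begin{formula}\label{minor}
Let $1\le r,r'\le d$ and $j=\max(1,r+r'-d)$, so that $j\le\min(r,r')$. Let
$\Pi_u$ and $\Pi_x$ act on $u_1,\dots,u_r$ and on $x_0,\dots,x_{r'-1}$. Then
\begin{equation}
\Pi_u\Pi_x\prod_{i=1}^r\ \prod_{0\le q<\min(r',\,d-r+i)}(1-u_i/x_q)
=1-e_j(u)\,e_j(1/x)+F_1\,,
\end{equation}
where each monomial of $F_1$ is a product of more than $j$ ratios $u_i/x_q$.
\end{formula}
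\pf For $i\ge j$ we have $d-r+i\ge r'$, so the inner product is symmetric in $x$.
For $i<j$ the numbers $d-r+i$ are distinct and lie in $[1,r'-1]$. By
Formula~\ref{repro} with $F=1$, the operator $\Pi_x$ sends the product over
$i<j$ to $1$. We are left with
\[
\Pi_u\prod_{i=j}^r\ \sum_{p\ge0}(-u_i)^p\,e_p(1/x)\,.
\]
Let $u^\gamma\neq1$ be a monomial of this product with $\Pi_uu^\gamma\neq0$, and
let $i\ge j$ be the first index with $\gamma_i>0$. The number $\gamma_i+r-i$
exceeds $r-i$ and must differ from $r-1,\dots,r-i+1$. Hence $\gamma_i\ge i\ge j$.
So $u^\gamma$ has degree at least $j$, with equality only for $u_j^j$. This
monomial has coefficient $(-1)^je_j(1/x)$, and
$\Pi_uu_j^j=(-1)^{j-1}e_j(u)$.
\done

\end{document}
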